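\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Crystals}{\mathfrak{g}\text{-}\mathsf{Crystals}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qg}{U_q(\mathfrak{g})}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\dr}{\mathrm{dr}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\begin{document}

\title{Rigidity of Crystals and Uniqueness of the Commutor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of highest weight crystals of any Kac--Moody algebra, symmetrizable or not, has exactly one coboundary structure. This follows from a rigidity theorem: every monoidal category of graded sets with the same tensor product multiplicities is equivalent to the category of crystals, in a unique way. In the symmetrizable case we also determine all commutors for the integrable highest weight modules of the quantum group, and we show that Drinfel'd's commutor specializes, up to sign, to the commutor for crystals.
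\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The commutor for Kac--Moody crystals}
Let $\g$ be a Kac--Moody algebra. A \textbf{coboundary structure} on a monoidal category is a family of natural isomorphisms $\sigma_{A,B}:A\otimes B\to B\otimes A$, compatible with the unit, which satisfies the cactus axiom
\begin{equation}\label{eq:cactus}
\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes 1)=\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C})
\end{equation}
and the symmetry axiom $\sigma_{B,A}\circ\sigma_{A,B}=1$.

When $\g$ is finite dimensional, Henriques and Kamnitzer \cite{HK} built such a structure on the category of $\g$-crystals out of the longest element of the Weyl group. They asked whether one exists for Kac--Moody algebras. For symmetrizable $\g$, Kamnitzer and Tingley \cite{KT1} defined a candidate using Kashiwara's involution, and Savage \cite{Sav1} proved that it satisfies (\ref{eq:cactus}). His proof uses quiver varieties and folding, and assumes symmetrizability. Joseph \cite{Jos2} has constructed Kashiwara's involution without this assumption, but we know of no proof of the cactus axiom in that generality.

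We answer the question for every generalized Cartan matrix, and we show that there is no choice in the answer. Theorem \ref{thm:commutor} says that \emph{the category of $\g$-crystals has exactly one family of natural isomorphisms satisfying the cactus axiom, and this family is symmetric}. To our knowledge, the uniqueness is new even in finite type. The proof is combinatorial and uses neither the Weyl group nor Kashiwara's involution.

\subsection{Littlewood--Richardson categories}
The commutor comes from a stronger statement. Suppose that the tensor product multiplicities of $\g$ are realized as the cardinalities of some finite sets, and that associativity is realized by bijections which satisfy the pentagon axiom. We call the resulting monoidal category a Littlewood--Richardson category. Theorem \ref{thm:rigid} says that \emph{every Littlewood--Richardson category is monoidally equivalent to the category of crystals, in a unique way}. Reversing the tensor product of crystals gives one such category, and in that case the equivalence is the commutor.

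For $\mathfrak{gl}_n$, an equivalence of this kind between hives and crystals was constructed in \cite{HK2}. Our theorem shows that such an equivalence must exist as soon as the pentagon axiom holds. It can be compared with Joseph's uniqueness theorem for closed families \cite{Jos1}, where the crystal operators and the tensor product rule are part of the data. Here both have to be recovered from the multiplicities. It is also a set-theoretic analogue, in all types, of the reconstruction theorem of Kazhdan and Wenzl \cite{KW} in type $A$. A different description of categories of crystals, by generators and relations in finite type, is given in \cite{AS,AHT}.

Two ideas in the proof are borrowed. Recovering an object from its tensor products with very dominant weights goes back to Kazhdan and Lusztig \cite{KL}, and was applied to uniqueness questions by Neshveyev and Tuset \cite{NT1}. Splitting a highest weight in order to argue by induction on height is familiar from the work of Kashiwara \cite{Kas1}.

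\subsection{Consequences for quantum groups}
The main theorem of \cite{HK} also covers $\qg$-modules, where the commutor is not unique. Let $\g$ be symmetrizable. In Theorem \ref{thm:class} we find all solutions of (\ref{eq:cactus}) on integrable highest weight modules. Each of them is Drinfel'd's commutor \cite{Drin} multiplied by explicit scalars on the isotypic components. In finite type this amounts to the computation of invariant $2$-cocycles by Neshveyev and Tuset \cite{NT2}, whose first steps we follow.

In Theorem \ref{thm:limit} we show that Drinfel'd's commutor preserves crystal lattices and reduces to the crystal commutor up to an explicit sign. Kamnitzer and Tingley \cite{KT2} proved this in finite type, using the longest element of the quantum Weyl group.

\section{Crystals}

Fix a generalized Cartan matrix indexed by a finite set $I$. Let $\Lambda$ be the weight lattice. It contains linearly independent simple roots $\alpha_i$, which span the root lattice $Q$, and fundamental weights $\omega_i$. We put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, and write $\Lambda_+$ for the set of dominant weights. \emph{Throughout, $\lambda\le\mu$ means that $\lambda_i\le\mu_i$ for all $i$.} Let $\hgt:Q\to\mathbb Z$ be the height.

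Our crystals are normal, as in \cite{HK}, but may be infinite. We put $\eps(b)=\sum_i\eps_i(b)\omega_i$. For tensor products we use Kashiwara's convention, which is the mirror image of the one in \cite{HK}:
\begin{gather*}
f_i(b\otimes c)=\begin{cases} f_ib\otimes c&\text{if }\phi_i(b)>\eps_i(c),\\ b\otimes f_ic&\text{otherwise,}\end{cases}\\
\eps_i(b\otimes c)=\max\big(\eps_i(b),\ \eps_i(c)-\wt(b)_i\big).
\end{gather*}

\subsection{Highest weight crystals}
The path model provides crystals $B_\lambda$, for $\lambda\in\Lambda_+$, with the following two properties.
\begin{enumerate}
\item $B_\lambda$ is generated under the $f_i$ by an element $b_\lambda$ of weight $\lambda$ which is killed by all the $e_i$.
\item $B_\lambda\otimes B_\mu$ is a disjoint union of copies of crystals $B_\nu$.
\end{enumerate}
This is due to Littelmann \cite{Lit}. It does not require symmetrizability; see \cite[\S6.4]{Jos1} and \cite{JL}. We need nothing else about the $B_\lambda$ until Section \ref{se:quantum}.

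The category $\Crystals$ has as objects the disjoint unions of crystals $B_\lambda$, and as morphisms the maps which commute with all the structure. By (1), $\Hom(B_\lambda,B_\mu)$ is a point if $\lambda=\mu$ and is empty otherwise.

The \textbf{depth} of $c\in B_\mu$ is $d(c)=\hgt(\mu-\wt c)$. There are finitely many elements of each depth.

\subsection{Multiplicities}
The highest weight elements of $B_\lambda\otimes B_\mu$ are the $b_\lambda\otimes c$ with $\eps(c)\le\lambda$. So the multiplicity of $B_\nu$ in this product is
\begin{equation}\label{eq:LR}
N_{\lambda\mu}^\nu=\#\{c\in B_\mu:\eps(c)\le\lambda,\ \lambda+\wt c=\nu\}.
\end{equation}
These numbers are determined, by induction on $\hgt(\lambda+\mu-\nu)$, by the product of the formal characters of $B_\lambda$ and $B_\mu$. Hence $N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu$.

Suppose that $f_ic\neq0$, $\eps(c)\le\lambda$ and $\eps_i(c)=\lambda_i$. Then
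\begin{equation}\label{eq:fi}
f_i(b_\lambda\otimes c)=b_\lambda\otimes f_ic .
\end{equation}
This element has depth one in its connected component, so its value of $\eps$ is $\omega_i$. Taking $\lambda=\eps(c)$, we get $\eps(f_ic)\le\eps(c)+\omega_i$. In particular $\eps_j(c)\le d(c)$ for all $j$.

We also note that $\eps(c\otimes b_\nu)=\eps(c)$, and that $f_i(c\otimes b_\nu)=f_ic\otimes b_\nu$ if $f_ic\ne0$. Thus $c\otimes b_\nu$ always lies in the \textbf{Cartan component} of $B_\mu\otimes B_\nu$, the one containing $b_\mu\otimes b_\nu$.

\section{Littlewood--Richardson categories}

A \textbf{Littlewood--Richardson category}, or LR category, is a monoidal category $\Cat$ with objects $X_\lambda$, for $\lambda\in\Lambda_+$, such that:
\begin{enumerate}
\item the functor $X\mapsto(\Hom(X_\lambda,X))_\lambda$ is an equivalence from $\Cat$ to the category of $\Lambda_+$-graded sets, and takes $X_\lambda$ to a point of degree $\lambda$;
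\item $\otimes$ preserves coproducts in each variable;
\item $\Hom(X_\nu,X_\lambda\otimes X_\mu)$ has $N_{\lambda\mu}^\nu$ elements.
\end{enumerate}
These conditions force the unit object to be $X_0$. We suppress the associator, as Mac Lane's theorem allows.

The category $\Crystals$ is an LR category. If $\Cat$ is an LR category, then so is the category $\Cat^\rev$ obtained by reversing the tensor product, because $N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu$.

\subsection{Components}
A \textbf{component} of $X$ is a morphism $x:X_\lambda\to X$, and its \textbf{type} is $|x|=\lambda$. Let $\Irr(X)$ be the set of components of $X$, let $1_\lambda$ be the identity of $X_\lambda$, and let $H(\lambda,\mu)=\Irr(X_\lambda\otimes X_\mu)$.

Every component of $X\otimes Y$ has a unique expression $(x\otimes y)\circ h$ with $x\in\Irr(X)$, $y\in\Irr(Y)$ and $h\in H(|x|,|y|)$. More generally, a component of a multiple tensor product factors through a unique component of each block of consecutive factors. We say that it \textbf{lies over} that component. This relation is transitive.

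The \textbf{depth} of a component $w$ of $X_\lambda\otimes\dots\otimes X_\nu$ is $\hgt(\lambda+\dots+\nu-|w|)$. When there are three factors, $w$ lies over a component of the first two and over a component of the last two. We denote their depths by $d_{12}(w)$ and $d_{23}(w)$.

By (\ref{eq:LR}), $H(\lambda,\mu)$ has one element of depth zero. Its elements of depth one have type $\lambda+\mu-\alpha_i$, and there is one for each $i$ with $\lambda_i,\mu_i>0$. We write
\[
x*y\qquad\text{and}\qquad x*_iy
\]
for the corresponding components of $X\otimes Y$ lying over $x$ and $y$. The second is defined when $|x|_i,|y|_i>0$.

Two observations will be used constantly. The first is \textbf{cancellation}: $u*w$ and $w*u$ lie over $w$, so each of them determines $w$. The second is \textbf{naturality}: an identity between components built from $x,y,z$ holds if and only if it holds for $1_{|x|},1_{|y|},1_{|z|}$. In proving one, we may therefore replace $y$ by any component of the same type, for instance by a product $y'*y''$.

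\subsection{The associator in depth one}

\begin{Proposition}\label{pro:one}
In any LR category:
\begin{align}
(x*y)*z&=x*(y*z),\tag{A0}\\
(x*_iy)*z&=x*_i(y*z)&&\text{if }|x|_i,|y|_i>0,\tag{A1}\\
(x*y)*_iz&=x*(y*_iz)&&\text{if }|y|_i,|z|_i>0,\tag{A2}\\
(x*y)*_iz&=x*_i(y*z)&&\text{if }|x|_i,|z|_i>0\text{ and }|y|_i=0.\tag{A3}
\end{align}
\end{Proposition}

\begin{proof}
A product of objects $X_\lambda$ has only one component of depth zero, which gives (A0). Fix $i$, and call $\lambda$ positive if $\lambda_i>0$. If $r\geq1$ of the factors are positive, then the product has $r-1$ components whose type is the sum of the weights minus $\alpha_i$. This proves (A3). It also proves (A1) and (A2) when one of the three types is not positive.

Suppose that $x,y,z$ have positive types $\lambda,\mu,\nu$. Then there are two such components, and
\[
\{(x*_iy)*z,\ (x*y)*_iz\}=\{x*(y*_iz),\ x*_i(y*z)\}.
\]
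So (A1) and (A2) hold unless $(x*_iy)*z=x*(y*_iz)$. In that case call the triple $(\lambda,\mu,\nu)$ bad.

Let $t$ have type $\zeta$, where $\zeta_i=0$. The cases already proved give
\begin{align*}
((t*x)*_iy)*z&=t*((x*_iy)*z), & (t*x)*(y*_iz)&=t*(x*(y*_iz)),\\
(x*_i(y*t))*z&=(x*_iy)*(t*z), & x*((y*t)*_iz)&=x*(y*_i(t*z)).
\end{align*}
By the first line, adding $\zeta$ to $\lambda$ does not affect badness. By the mirror argument, neither does adding it to $\nu$. By the second line, neither does adding it to $\mu$. So we may assume that $(\lambda,\mu,\nu)=(a\omega_i,b\omega_i,c\omega_i)$.

Let $Y=X_{\omega_i}$ and $y_0=1_{\omega_i}$. For $1\le p<m$, consider the component
\[
w_p=y_0*\dots*(y_0*_iy_0)*\dots*y_0
\]
of $Y^{\otimes m}$, where $*_i$ joins the factors $p$ and $p+1$. It lies over $y_0*_iy_0$ in these two factors, and over $y_0*y_0$ in any adjacent pair disjoint from them. Hence $w_p\ne w_{p'}$ if $|p-p'|\geq2$. If $w_p=w_{p+1}$, then $(\omega_i,\omega_i,\omega_i)$ is bad by cancellation. This would give $w_1=w_2=w_3$ in $Y^{\otimes4}$, which we have just excluded. So the $w_p$ are distinct, and therefore they are all the components of type $m\omega_i-\alpha_i$.

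Now let $x,y,z$ be the components of depth zero of $Y^{\otimes a},Y^{\otimes b},Y^{\otimes c}$. Then $x*_iy$ is some $w_p$, and $p=a$ because it lies over $x$ and $y$. Thus $(x*_iy)*z=w_a$, and in the same way $x*(y*_iz)=w_{a+b}$. These differ, so the triple is not bad.
\end{proof}

\subsection{Labellings}
Define a functor $\Phi:\Cat\to\Crystals$ by
\[
\Phi(Z)=\bigsqcup_{z\in\Irr(Z)}B_{|z|}.
\]
It is an equivalence of categories, and we want to make it monoidal. Write $b_z$ for the highest weight element of the copy indexed by $z$. The depth of an element of $\Phi(Z)$ is measured inside its own copy.

Suppose that for all $\lambda,\mu$ we are given a bijection
\[
\{c\in B_\mu:\eps(c)\le\lambda,\ d(c)\le n\}\longrightarrow\{h\in H(\lambda,\mu)\text{ of depth}\le n\},\qquad c\mapsto h_c^\lambda,
\]
with $|h^\lambda_c|=\lambda+\wt c$. If $c\in\Phi(Z)$ lies in the copy indexed by $z$, and $y\in\Irr(Y)$ satisfies $|y|\ge\eps(c)$, we put
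\[
y\cdot c=(y\otimes z)\circ h_c^{|y|}\in\Irr(Y\otimes Z).
\]
Necessarily $y\cdot b_z=y*z$ and $y\cdot f_ib_z=y*_iz$. We call these bijections an \textbf{$n$-labelling} if, whenever $|y|\geq\eps(c)$,
\begin{align}
x*(y\cdot c)&=(x*y)\cdot c&&\text{if }d(c)\le n,\tag{T}\\
x*_i(y\cdot c)&=(x*y)\cdot f_ic&&\text{if }d(c)<n,\ f_ic\neq0,\ |x|_i>0,\ |y|_i=\eps_i(c).\tag{F}
\end{align}

By (A0), (A2) and (A3), every LR category has a $1$-labelling. Moreover, \emph{an $n$-labelling is unique if it exists}. Indeed, (F) determines $h^\lambda_{f_ic}$ for $\lambda=\eps(c)+\omega_i$ from a label of smaller depth. Then (T) and cancellation determine it for every other $\lambda$.

Given an $n$-labelling, consider a highest weight element $b_y\otimes c$ of $\Phi(Y)\otimes\Phi(Z)$ with $d(c)\le n$. Let $\Theta$ be the isomorphism from its connected component to the copy in $\Phi(Y\otimes Z)$ indexed by $y\cdot c$. This defines $\Theta(b\otimes c)$ at least when $d(b)+d(c)\le n$.

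\begin{Lemma}\label{lem:prod}
Fix an $n$-labelling with $n\geq1$. Let $b\in\Phi(Y)$ and $c\in\Phi(Z)$ have depth at most $n$, and let $|x|\ge\eps(b\otimes c)$.
\begin{enumerate}
\item $u*((x\cdot b)\cdot c)=((u*x)\cdot b)\cdot c$.
\item Suppose that $|u|_i>0$, that $|x|_i=\eps_i(b\otimes c)$, and that $f_i(b\otimes c)=b'\otimes c'$ with $d(b'),d(c')\le n$. Then $u*_i((x\cdot b)\cdot c)=((u*x)\cdot b')\cdot c'$.
\item If $d(b)+d(c)\le n$, then $(x\cdot b)\cdot c=x\cdot\Theta(b\otimes c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The condition $|x|\ge\eps(b\otimes c)$ says exactly that $(x\cdot b)\cdot c$ is defined. Part (1) is two applications of (T).

For (2), we first show that
\begin{equation}\label{eq:Fprime}
u*_i(y\cdot c)=(u*_iy)\cdot c\qquad\text{if }|y|\geq\eps(c)+\omega_i .
\end{equation}
We may take $y=y'*y''$ with $|y'|=\omega_i$. Using (T), (A1), (T) and (A1) in turn, we get
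\begin{align*}
u*_i(y\cdot c)&=u*_i(y'*(y''\cdot c))=(u*_iy')*(y''\cdot c)\\
&=((u*_iy')*y'')\cdot c=(u*_iy)\cdot c .
\end{align*}
Now $|x\cdot b|_i=\max(\phi_i(b),\eps_i(c))$. If $\phi_i(b)>\eps_i(c)$, then $|x|_i=\eps_i(b)$, and (\ref{eq:Fprime}) followed by (F) gives $((u*x)\cdot f_ib)\cdot c$. Otherwise (F) followed by (T) gives $((u*x)\cdot b)\cdot f_ic$. This is the tensor product rule, so (2) holds.

For (3), we use induction on the depth of $b\otimes c$ in its connected component. If $b\otimes c$ has highest weight, then $b=b_y$ and the claim is (T). Otherwise write $b\otimes c=f_i(b_0\otimes c_0)$. By (1), (T) and cancellation, the claim for one $x$ implies it for all $x$. So take $x=u*x_0$ with $|u|=\omega_i$ and $|x_0|=\eps(b_0\otimes c_0)$. Apply $u*_i$ to the identity $(x_0\cdot b_0)\cdot c_0=x_0\cdot\Theta(b_0\otimes c_0)$, and use (2) on the left and (F) on the right.
\end{proof}

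\subsection{Extending a labelling}
In this subsection $n\geq2$, and we assume that \emph{every} LR category has an $(n-1)$-labelling. We will construct an $n$-labelling of $\Cat$. The first step gives partial information about the associator in depth $n$.

\begin{Lemma}\label{lem:mid}
Let $w$ be a component of depth $n$ of $X_\lambda\otimes X_\mu\otimes X_\nu$.
\begin{enumerate}
\item Suppose that $0<d_{12}(w)<n$, so that $w=(1_\lambda\cdot b)\cdot c$ with $0<d(b),d(c)<n$. Let $b_\mu\otimes c'$ be the highest weight element in the connected component of $b\otimes c$. Then $d(c')<n$ and $w$ lies over $1_\mu\cdot c'$. In particular $d_{23}(w)<n$.
\item If $0<d_{23}(w)<n$, then $d_{12}(w)<n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $b\ne b_\mu$, we can write $b\otimes c=f_i(b_0\otimes c_0)$. Then $d(c')\le d(b_0)+d(c_0)=n-1$. Let $|x|=\eps(b_0\otimes c_0)$ and $|u|=\lambda+\omega_i$. By parts (2) and (3) of Lemma \ref{lem:prod},
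\[
((u*x)\cdot b)\cdot c=u*_i((x\cdot b_0)\cdot c_0)=u*_i(x\cdot\Theta(b_0\otimes c_0)).
\]
The right hand side lies over $1_\mu\cdot c'$. Hence so does $(x'\cdot b)\cdot c$, for every $x'$ of type $|u|+|x|$. Take $x'=u'*1_\lambda$. By Lemma \ref{lem:prod}(1) this component is then $u'*w$, so $w$ lies over $1_\mu\cdot c'$.

Part (2) is the last assertion of (1), applied to $\Cat^\rev$.
\end{proof}

\begin{Lemma}\label{lem:over}
Suppose that $d(c)=n-1$, $f_ic\ne0$, $|y|\geq\eps(c)$, $|y|_i=\eps_i(c)$ and $|x|_i>0$. Then $x*_i(y\cdot c)$ lies over $x*y$.
\end{Lemma}

\begin{proof}
We may take $x=1_\kappa$, $y=1_\lambda$ and $c\in B_\mu$. The component $w=x*_i(y\cdot c)$ has depth $n$, and $d_{23}(w)=n-1$. So $d_{12}(w)<n$ by Lemma \ref{lem:mid}(2).

Suppose that $d_{12}(w)>0$, and write $w=(1_\kappa\cdot b)\cdot a$ with $b\ne b_\lambda$. By Lemma \ref{lem:mid}(1), $b\otimes a$ lies in the connected component of $b_\lambda\otimes c$. Its weight is $\lambda+\wt c-\alpha_i$, so it equals $f_i(b_\lambda\otimes c)$. By (\ref{eq:fi}) this gives $b=b_\lambda$, a contradiction.
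\end{proof}

We can now define candidates for the labels of depth $n$. Let $c\in B_\mu$ have depth $n-1$, with $f_ic\neq0$, and let $\tau\geq\eps(c)+\omega_i$. Write $\tau=\kappa+\eps(c)$. By Lemma \ref{lem:over} there is a unique $g^\tau_{i,c}\in H(\tau,\mu)$ such that
\[
1_\kappa*_i(1_{\eps(c)}\cdot c)=((1_\kappa*1_{\eps(c)})\otimes1_\mu)\circ g^\tau_{i,c}.
\]
If $c\in\Phi(Z)$ lies in the copy indexed by $z$, put $G_i(x,c)=(x\otimes z)\circ g_{i,c}^{|x|}$. We claim that
\begin{equation}\label{eq:G}
x*_i(y\cdot c)=G_i(x*y,c),\qquad u*G_i(x,c)=G_i(u*x,c),
\end{equation}
where the first identity is under the hypotheses of Lemma \ref{lem:over}. For the first, take $y=y'*y''$ with $|y''|=\eps(c)$, and use (T) and (A3). For the second, take $x=x'*x''$ with $|x''|=\eps(c)$, and use (A2).

\begin{Lemma}\label{lem:split}
Let $b\otimes a$ lie in the connected component of $b_y\otimes b_z$, with $d(b)+d(a)=n-1$. Put $c=\Theta(b\otimes a)$, and suppose that $f_i(b\otimes a)=b'\otimes a'\neq0$ and $|x|\geq\eps(c)+\omega_i$. Then
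\[
G_i(x,c)=\begin{cases}
(x\cdot b')\cdot a'&\text{if }0<d(b')<n,\\
G_i(x,b)*z&\text{if }d(b')=n,\\
G_i(x*y,a)&\text{if }d(b')=0.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Take $x=u*x_0$ with $|x_0|=\eps(c)$. By (\ref{eq:G}) and Lemma \ref{lem:prod}(3),
\[
G_i(x,c)=u*_i((x_0\cdot b)\cdot a).
\]
The first case is now Lemma \ref{lem:prod}(2). In the second case $a=b_z$ and $\eps(b)=\eps(c)$, and (A1) turns the right hand side into $(u*_i(x_0\cdot b))*z=G_i(x,b)*z$. In the third case $b=b_y$ and $|x_0*y|_i=\eps_i(a)$, so the right hand side is $u*_i((x_0*y)\cdot a)=G_i(x*y,a)$.
\end{proof}

Call $\lambda$ \textbf{large} if $\lambda_j\geq n$ for all $j$. In that case $g^\lambda_{i,c}$ is defined whenever $d(c)=n-1$ and $f_ic\ne0$.

\begin{Lemma}\label{lem:large}
Let $\lambda$ be large. Then $f_ic\mapsto g^\lambda_{i,c}$ is a well defined bijection from the elements of depth $n$ of $B_\mu$ to the elements of depth $n$ of $H(\lambda,\mu)$.
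\end{Lemma}

\begin{proof}
By (\ref{eq:LR}), the two sets have the same finite cardinality. So it is enough to show that $g^\lambda_{i,c}=g^\lambda_{j,c'}$ if and only if $f_ic=f_jc'$.

The second case of Lemma \ref{lem:split} gives
\begin{equation}\label{eq:right}
G_i(1_\lambda,c)*1_\nu=G_i(1_\lambda,\Theta(c\otimes b_\nu)).
\end{equation}
So neither of the two equalities changes when we replace $c,c'\in B_\mu$ by the corresponding elements $c\otimes b_\nu$, $c'\otimes b_\nu$ of $B_{\mu+\nu}$. We may therefore assume that $\mu_k>0$ for all $k$.

Write $f_ic=f_{i_n}\cdots f_{i_2}f_{i_1}b_\mu$, and put $\mu'=\omega_{i_2}$ and $\mu''=\mu-\mu'$. Identify $B_\mu$ with the Cartan component of $B_{\mu'}\otimes B_{\mu''}$, and write $f_ic=b\otimes a$ and $f_jc'=b'\otimes a'$. If $i_1\ne i_2$, then $f_{i_1}$ acts on the second factor and $f_{i_2}$ acts on the first. If $i_1=i_2$, it is the other way round. In both cases $0<d(b)<n$.

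Let $w$ and $w'$ be the images of $g^\lambda_{i,c}$ and $g^\lambda_{j,c'}$ in $\Irr(X_\lambda\otimes X_{\mu'}\otimes X_{\mu''})$. By Lemma \ref{lem:split}, we have $w=(1_\lambda\cdot b)\cdot a$ and $d_{12}(w')=d(b')$. If $d(b')$ is $0$ or $n$, then $w\ne w'$ and $f_ic\neq f_jc'$. Otherwise $w'=(1_\lambda\cdot b')\cdot a'$, which equals $w$ exactly when $b'\otimes a'=b\otimes a$.
\end{proof}

For large $\lambda$ we set $h^\lambda_{f_ic}=g^\lambda_{i,c}$. By (\ref{eq:G}), these labels satisfy (T) when $|y|$ is large. It remains to treat the other weights.

\begin{Proposition}\label{pro:step}
The category $\Cat$ has an $n$-labelling.
\end{Proposition}

\begin{proof}
Let $\lambda$ be arbitrary, let $h\in H(\lambda,\mu)$ have depth $n$, and let $\kappa$ be large. The component $w=1_\kappa*h$ has $d_{23}(w)=n$. By Lemma \ref{lem:mid}(1), $d_{12}(w)$ is $0$ or $n$.

Suppose that it is $n$. Then $w=g*1_\mu$, where $g\in H(\kappa,\lambda)$ has depth $n$. By Lemma \ref{lem:large}, $g$ is of the form $G_i(1_\kappa,c)$. By (\ref{eq:right}), $w$ then lies over $1_\lambda*1_\mu$, which contradicts $d_{23}(w)=n$.

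So $d_{12}(w)=0$, and there is a unique $b\in B_\mu$ of depth $n$ such that
\begin{equation}\label{eq:stab}
1_\kappa*h=(1_\kappa*1_\lambda)\cdot b .
\end{equation}
By (T) for large weights, $b$ does not depend on the large weight $\kappa$. By cancellation, $b$ determines $h$.

We claim that $\eps(b)\le\lambda$. If not, choose $i$ with $\eps_i(b)>\lambda_i$ and put $c=e_ib$. Since $\eps_i(c)\geq\lambda_i$, we can find a component $t$ with $|t|+\lambda\geq\eps(c)$ and $|t|_i+\lambda_i=\eps_i(c)$. Let $u$ have large type. By (\ref{eq:stab}) and (\ref{eq:G}),
\[
u*(t*h)=(u*t*1_\lambda)\cdot f_ic=u*_i((t*1_\lambda)\cdot c).
\]
This is impossible, since no component is both of the form $u*v$ and of the form $u*_iv'$.

Thus $h\mapsto b$ is an injection into $\{b\in B_\mu:\eps(b)\le\lambda,\ d(b)=n\}$. By (\ref{eq:LR}) it is a bijection, and we set $h^\lambda_b=h$. For large $\lambda$ this agrees with the earlier definition.

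Equation (\ref{eq:stab}) now says that $u*(y\cdot b)=(u*y)\cdot b$ whenever $|u|$ is large. For such $u$, and for $x,y$ as in (T) or (F) respectively, we obtain
\begin{gather*}
u*(x*(y\cdot b))=(u*x*y)\cdot b=u*((x*y)\cdot b),\\
u*(x*_i(y\cdot c))=G_i(u*x*y,c)=(u*x*y)\cdot f_ic=u*((x*y)\cdot f_ic).
\end{gather*}
Cancelling $u$ gives (T) and (F).
\end{proof}

\subsection{Rigidity theorem}

\begin{Theorem}\label{thm:rigid}
Let $\g$ be any Kac--Moody algebra and let $\Cat$ be an LR category. Then the equivalence $\Phi:\Cat\to\Crystals$ has exactly one monoidal structure.
\end{Theorem}

\begin{proof}
By Propositions \ref{pro:one} and \ref{pro:step}, $\Cat$ has an $n$-labelling for every $n$. Being unique, these labellings extend one another. They define natural isomorphisms of crystals
\[
\Theta_{Y,Z}:\Phi(Y)\otimes\Phi(Z)\to\Phi(Y\otimes Z).
\]
We must check that $\Theta\circ(\Theta\otimes1)=\Theta\circ(1\otimes\Theta)$, and it is enough to do so on a highest weight element $b_x\otimes b\otimes c$. The two sides send it to the highest weight elements indexed by $(x\cdot b)\cdot c$ and by $x\cdot\Theta(b\otimes c)$. These agree by Lemma \ref{lem:prod}(3). The unit axioms hold because the $B_\lambda$ have no nontrivial automorphisms.

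Conversely, any monoidal structure $\Theta$ defines labels by $\Theta(b_y\otimes c)=b_{y\cdot c}$, and these labels satisfy $(x\cdot b)\cdot c=x\cdot\Theta(b\otimes c)$. Applied to $b_y\otimes c$, this identity is (T). Applied to $b_y\otimes f_ic$, it is (F), by (\ref{eq:fi}). So the labels are the ones constructed above.
\end{proof}

\section{The commutor}

\subsection{Existence and uniqueness}
We need one formal remark, valid in any monoidal category. If $\sigma$ satisfies (\ref{eq:cactus}), then so does $\sigma'_{A,B}=\sigma_{B,A}^{-1}$. Indeed, inverting (\ref{eq:cactus}) for the triple $(C,B,A)$ gives
\[
(\sigma'_{B,C}\otimes1)\circ\sigma'_{A,B\otimes C}=(1\otimes\sigma'_{A,B})\circ\sigma'_{A\otimes B,C},
\]
and by naturality this is (\ref{eq:cactus}) for $\sigma'$.

\begin{Theorem}\label{thm:commutor}
Let $\g$ be any Kac--Moody algebra. There is exactly one family of natural isomorphisms $\sigma_{A,B}:A\otimes B\to B\otimes A$ in $\Crystals$ which satisfies the cactus axiom. It is symmetric, and so $\Crystals$ has a unique coboundary structure.
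\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:rigid} to $\Cat=(\Crystals)^\rev$. Here $\Phi$ is canonically the identity functor. A monoidal structure on it is a family of natural isomorphisms $A\otimes B\to B\otimes A$, and the associativity condition is exactly (\ref{eq:cactus}). Compatibility with the unit is automatic, as before. This proves existence and uniqueness. By the remark above and uniqueness, $\sigma_{A,B}=\sigma_{B,A}^{-1}$.
\end{proof}

The proof only involves finite tensor products of the $B_\lambda$. So in finite type the theorem also holds for the category of finite crystals. It follows that $\sigma$ is the commutor of \cite{HK} in finite type, and the commutor of \cite{KT1,Sav1} in symmetrizable type. By \cite[Theorem 7]{HK}, the cactus groups now act on multiple tensor products of crystals of every Kac--Moody algebra.

\subsection{Computing the commutor}
For $c\in B_\mu$ and $\lambda\geq\eps(c)$, write $\sigma(b_\lambda\otimes c)=b_\mu\otimes c^\star_\lambda$, where $c^\star_\lambda\in B_\lambda$. Identify $B_{\lambda+\kappa}$ with the Cartan component of $B_\lambda\otimes B_\kappa$. Then (T) and (F) become
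\begin{align*}
c^\star_{\lambda+\kappa}&=c^\star_\lambda\otimes b_\kappa,\\
(f_ic)^\star_{\lambda+\kappa}&=c_\lambda^\star\otimes f_ib_\kappa\qquad\text{if }f_ic\neq0,\ \lambda_i=\eps_i(c),\ \kappa_i>0 .
\end{align*}
Together with $(b_\mu)^\star_\lambda=b_\lambda$, these rules compute $\sigma$ recursively.

\begin{Example}
Let $\g=\mathfrak{sl}_3$ and $c=f_2f_1b_{\omega_1}$. Two uses of the second rule give
\[
c^\star_{\omega_1+\omega_2}=f_1b_{\omega_1}\otimes f_2b_{\omega_2}=f_1f_2b_{\omega_1+\omega_2}.
\]
By the first rule, $\sigma(b_{\omega_2}\otimes f_2f_1b_{\omega_1})=b_{\omega_1}\otimes f_1f_2b_{\omega_2}$.
\end{Example}

\section{Quantum groups}\label{se:quantum}

Now let $\g$ be symmetrizable. Choose a symmetric form on $\Lambda$ with values in $\frac1D\mathbb Z$ such that $(\alpha_i,\lambda)=d_i\lambda_i$, where the $d_i$ are positive integers. We work over $\K=\Q(q^{1/D})$, and put $q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. The coproduct of $\qg$ is
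\[
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i\otimes F_i .
\]
Let $V_\lambda$ be the simple module with highest weight vector $v_\lambda$, for $\lambda\in\Lambda_+$. Let $\mathcal O$ be the monoidal category of direct sums of the $V_\lambda$, and let $\mathcal A\subset\K$ be the local ring at $q^{1/D}=0$. We use the following results of Kashiwara \cite{Kas1}.
\begin{enumerate}
\item[(K1)] $V_\lambda$ has a crystal basis $(L_\lambda,B_\lambda)$ over $\mathcal A$. (Its crystal is the one used above \cite{Jos1,Kas2}.) A tensor product of these is a crystal basis, and is isomorphic to a direct sum of triples $(V_\nu,L_\nu,B_\nu)$.
\item[(K2)] $V_\lambda$ has a symmetric bilinear form for which distinct weight spaces are orthogonal and $(F_iv,v')=(v,q_i^{-1}K_iE_iv')$. It takes values in $\mathcal A$ on $L_\lambda$, and $B_\lambda$ is orthonormal at $q=0$. The product form on a tensor product has the same properties.
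\end{enumerate}
We write $\equiv$ for equality of reductions at $q=0$. A summand $V_\nu$ of $V_\lambda\otimes V_\mu$ has \textbf{depth} $\hgt(\lambda+\mu-\nu)$. If $\lambda_i,\mu_i>0$, there is a summand of depth one with highest weight vector
\[
s^i_{\lambda\mu}=v_\lambda\otimes F_iv_\mu-q_i^{\mu_i}\frac{[\mu_i]_i}{[\lambda_i]_i}\,F_iv_\lambda\otimes v_\mu\ \equiv\ b_\lambda\otimes f_ib_\mu .
\]

We also need the linearization $\mathcal O_0$ of $\Crystals$. Its objects are the vector spaces $\Q B$, and its morphisms are the linear maps which preserve weights and commute with the $e_i$ and $f_i$. It is semisimple, with simple objects $\Q B_\lambda$.

\subsection{Cocycles}
A \textbf{cocycle} is a natural automorphism $J_{V,W}$ of $V\otimes W$ such that
\[
J_{U\otimes V,W}\circ(J_{U,V}\otimes1)=J_{U,V\otimes W}\circ(1\otimes J_{V,W}).
\]
We denote this common map by $\mathcal J$. Suppose that $\sigma$ satisfies (\ref{eq:cactus}). By naturality, the other solutions are exactly the maps $\sigma\circ J$ with $J$ a cocycle.

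\begin{Lemma}\label{lem:cocycle}
In $\mathcal O$ or in $\mathcal O_0$, a cocycle which is the identity on all summands of depth at most one is the identity.
\end{Lemma}

\begin{proof}
We give the proof for $\mathcal O$. For $\mathcal O_0$, replace $V_\lambda$ by $\Q B_\lambda$ and $s^i_{\lambda\mu}$ by $b_\lambda\otimes f_ib_\mu$, and read $\equiv$ as equality.

Suppose that $J$ is the identity in depth less than $n$, where $n\geq2$. Let $S(\lambda,\mu)$ be the span of the highest weight vectors of the summands of depth $n$ in $V_\lambda\otimes V_\mu$. Let
\[
p:V_\kappa\otimes V_\lambda\otimes V_\mu\to V_{\kappa+\lambda}\otimes V_\mu
\]
be induced by the projection onto the summand of depth zero in the first two factors. Then $p\mathcal J=Jp$. By (K1), $p$ preserves lattices and reduces to the corresponding projection of crystals.

Let $\tau$ be large, and let $f_ic\in B_\mu$ have depth $n$. Put $\lambda=\eps(c)$, $\kappa=\tau-\lambda$ and $\nu=\lambda+\wt c$. By (K1), the connected component of $b_\lambda\otimes c$ lifts to an embedding $\iota:V_\nu\to V_\lambda\otimes V_\mu$. Let $w=(1\otimes\iota)(s^i_{\kappa\nu})$. The second expression for $\mathcal J$ acts on $w$ through summands of depths $n-1$ and $1$, so $\mathcal Jw=w$. Hence $J$ fixes $p(w)$. By (\ref{eq:fi}), we have $p(w)\equiv b_\tau\otimes f_ic$. As $f_ic$ varies, the vectors $p(w)$ therefore span $S(\tau,\mu)$, and so $J$ is the identity on this space.

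Now let $\lambda$ be arbitrary, $\kappa$ large, and $s\in S(\lambda,\mu)$. Then $\mathcal J(v_\kappa\otimes s)=v_\kappa\otimes Js$, and so
\[
p(v_\kappa\otimes Js)=Jp(v_\kappa\otimes s)=p(v_\kappa\otimes s).
\]
The map $s\mapsto p(v_\kappa\otimes s)$ is injective, because its reduction is $b_\lambda\otimes b\mapsto b_{\kappa+\lambda}\otimes b$. Thus $Js=s$.
\end{proof}

\subsection{Drinfel'd's commutor}
The category $\mathcal O$ has a braiding $\beta$ \cite[Chapter 32]{Lus}. In our conventions, on weight vectors it has the form
\begin{equation}\label{eq:braid}
\beta(v\otimes w)=q^{-(\wt v,\wt w)}\,w\otimes v+\sum w'\otimes v',
\end{equation}
where each $\wt v'-\wt v$ is a nonzero sum of simple roots. Put $C(\lambda)=(\lambda,\lambda+2\sum_i\omega_i)$. \textbf{Drinfel'd's commutor} is given on the $V_\nu$-isotypic part of $V_\lambda\otimes V_\mu$ by
\[
\sigma^\dr=q^{(C(\nu)-C(\lambda)-C(\mu))/2}\,\beta .
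\]
The exponent lies in $(\lambda,\mu)+\mathbb Z$. Any braiding satisfies (\ref{eq:cactus}) (see \cite{Sav2}), and the scalars form a cocycle. So $\sigma^\dr$ satisfies (\ref{eq:cactus}) too.

Reading off the coefficient of $v_\mu\otimes F_iv_\lambda$ from (\ref{eq:braid}), we find
\begin{equation}\label{eq:low}
\sigma^\dr(v_\lambda\otimes v_\mu)=v_\mu\otimes v_\lambda,\qquad
\sigma^\dr(s^i_{\lambda\mu})=-\frac{q_i^{\mu_i}[\mu_i]_i}{q_i^{\lambda_i}[\lambda_i]_i}\,s^i_{\mu\lambda}.
\end{equation}
Thus $\sigma^\dr_{V,W}$ and $(\sigma^\dr_{W,V})^{-1}$ agree in depth at most one. Both satisfy (\ref{eq:cactus}), so they are equal by Lemma \ref{lem:cocycle}. This recovers the symmetry of $\sigma^\dr$, due to Drinfel'd \cite{Drin}.

\begin{Theorem}\label{thm:class}
Let $\Gamma$ be a central extension of $\Lambda/Q$ by $\K^\times$. For each $\lambda\in\Lambda_+$, choose $\hat\lambda\in\Gamma$ lifting the class of $\lambda$. Then the maps
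\[
\hat\lambda\hat\mu\hat\nu^{-1}\,\sigma^\dr\quad\text{on the $V_\nu$-isotypic part of $V_\lambda\otimes V_\mu$}
\]
satisfy the cactus axiom. Every family of natural isomorphisms in $\mathcal O$ which satisfies the cactus axiom has this form.
\end{Theorem}

\begin{proof}
The scalars $\hat\lambda\hat\mu\hat\nu^{-1}\in\K^\times$ form a cocycle. Indeed, on a summand $V_\pi$ of $V_\kappa\otimes V_\lambda\otimes V_\mu$, both expressions for $\mathcal J$ equal $\hat\kappa\hat\lambda\hat\mu\hat\pi^{-1}$. By Lemma \ref{lem:cocycle}, it remains to show that any cocycle $J$ agrees with one of these in depth at most one.

Let $J$ act by $a(\lambda,\mu)$ on $v_\lambda\otimes v_\mu$ and by $a_i(\lambda,\mu)$ on $s^i_{\lambda\mu}$. Then $a$ is a $2$-cocycle on $\Lambda_+$. The rule $\hat\lambda\hat\mu=a(\lambda,\mu)\,\widehat{\lambda+\mu}$ makes $\K^\times\times\Lambda_+$ into a cancellative monoid whose elements commute up to scalars. Its group of fractions $\widetilde\Gamma$ is a central extension of $\Lambda$ by $\K^\times$.

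Fix $i$. For $\lambda_i,\mu_i>0$, define a lift $r(\lambda,\mu)\in\widetilde\Gamma$ of $\alpha_i$ by
\[
\hat\lambda\hat\mu=a_i(\lambda,\mu)\,r(\lambda,\mu)\,\widehat{\lambda+\mu-\alpha_i}.
\]
Suppose also that $\nu_i>0$. The highest weight vectors of weight $\lambda+\mu+\nu-\alpha_i$ in $V_\lambda\otimes V_\mu\otimes V_\nu$ span a plane. This plane contains four eigenvectors of $\mathcal J$, namely
\[
s^i_{\lambda\mu}\otimes v_\nu,\qquad s^i_{\lambda+\mu,\nu},\qquad v_\lambda\otimes s^i_{\mu\nu},\qquad s^i_{\lambda,\mu+\nu}.
\]
No two of the first three are proportional, since they involve $F_i$ in different sets of factors. So $\mathcal J$ is a scalar on the plane. The equality of the four eigenvalues says that
\[
r(\lambda,\mu)=r(\lambda+\mu,\nu)=\hat\lambda\,r(\mu,\nu)\,\hat\lambda^{-1}=r(\lambda,\mu+\nu).
\]
Comparing the first and last terms shows that $r$ is independent of its second argument. Comparing the first two then shows that $r$ is a constant $r_i$. By the third term, $r_i$ commutes with every $\hat\lambda$ with $\lambda_i>0$, so it is central.

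The $r_i$ generate a central subgroup which maps isomorphically onto $Q$. Let $\Gamma$ be the quotient of $\widetilde\Gamma$ by this subgroup. In $\Gamma$, the scalars $\hat\lambda\hat\mu\hat\nu^{-1}$ agree with $J$ in depth at most one.
\end{proof}

\subsection{The crystal limit}

\begin{Theorem}\label{thm:limit}
Let $\g$ be a symmetrizable Kac--Moody algebra. Then $\sigma^\dr$ maps $L_\lambda\otimes L_\mu$ onto $L_\mu\otimes L_\lambda$. If $b\otimes c$ lies in a connected component of $B_\lambda\otimes B_\mu$ isomorphic to $B_\nu$, then
\[
\sigma^\dr(b\otimes c)\equiv(-1)^{\hgt(\lambda+\mu-\nu)}\,\sigma(b\otimes c),
\]
where $\sigma$ is the commutor of Theorem \ref{thm:commutor}.
\end{Theorem}

\begin{proof}
With respect to the forms in (K2), the adjoint of a module map is a module map. By (\ref{eq:braid}), the adjoint of $\beta_{V_\lambda,V_\mu}$ sends $v_\mu\otimes v$ to $q^{-(\mu,\wt v)}v\otimes v_\mu$, and so does $\beta_{V_\mu,V_\lambda}$. The vectors $v_\mu\otimes v$ generate $V_\mu\otimes V_\lambda$, so these two maps are equal. Distinct isotypic parts are orthogonal. Hence the adjoint of $\sigma^\dr_{V_\lambda,V_\mu}$ is $\sigma^\dr_{V_\mu,V_\lambda}$, which is also its inverse. Thus $\sigma^\dr$ is an isometry.

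A nonzero vector has nonzero norm in a $\Q$-vector space with an orthonormal basis. So (K2) gives
\[
L_\lambda\otimes L_\mu=\{v\in V_\lambda\otimes V_\mu:(v,v)\in\mathcal A\},
\]
and $\sigma^\dr$ preserves the lattices.

The reductions of the maps $\sigma^\dr_{V_\lambda,V_\mu}$ are isomorphisms in $\mathcal O_0$. They extend by direct sums to a natural isomorphism $\bar\sigma$. By (K1), each decomposition of a tensor product of crystals lifts to the modules and their lattices, so $\bar\sigma$ inherits (\ref{eq:cactus}) from $\sigma^\dr$.

The signs $(-1)^{\hgt(\lambda+\mu-\nu)}$ form a cocycle, so the signed version of $\sigma$ also satisfies (\ref{eq:cactus}). By (\ref{eq:low}), it agrees with $\bar\sigma$ in depth at most one, since the fraction there equals $1$ at $q=0$. The theorem now follows from Lemma \ref{lem:cocycle}, applied in $\mathcal O_0$.
\end{proof}

\subsection{Further directions}
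We have not treated imaginary simple roots. Joseph and Lamprou \cite{JL} constructed crystals for arbitrary Borcherds--Cartan matrices, and one can ask whether Theorem \ref{thm:rigid} holds for them. The splitting in Lemma \ref{lem:large} fails for $f_i^nb_\mu$ when $i$ is imaginary, so these elements would need a separate argument.

One can also ask for a linear version of Theorem \ref{thm:rigid}, describing all semisimple monoidal categories with the multiplicities $N_{\lambda\mu}^\nu$. There the associator in depth one depends on a parameter, and the categories $\mathcal O$ and $\mathcal O_0$ both occur.

\end{document}
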